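\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbf{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the half-plane property for multiples of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
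No finite projective plane or space, and no non-regular binary matroid, is the support of a stable polynomial. We determine which of these obstructions survive when the base polytope is dilated. For every paving matroid, and more generally every split matroid, all sufficiently large dilates are supports of stable polynomials. This includes the Fano matroid. On the other hand, we find matroids for which no dilate is such a support. A finite projective geometry has a dilate that supports a stable polynomial if and only if its rank is at most three, and a binary matroid has one if and only if it has no $S_8$-minor.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our matroid terminology follows \cite{Oxley}. Let $E$ be a set of size $n$ and let $\zz=(z_e)_{e\in E}$. A polynomial $f(\zz)$ is \emph{stable} if it has no zero with all coordinates in the open upper half-plane. It is \emph{Hurwitz stable} if the same holds for the open right half-plane. The two notions agree for homogeneous polynomials.

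Choe, Oxley, Sokal and Wagner \cite{COSW} discovered that the support of a homogeneous multi-affine stable polynomial is the set of bases of a matroid. Without the multi-affine hypothesis one obtains the bases of a polymatroid \cite{B07}. The matroids and polymatroids that arise in this way are said to have the \emph{weak half-plane property} (WHPP). They are the hyperbolic polymatroids of Gurvits \cite{Gurvits}; see \cite{AB,B11}. Among them are all matroids representable over $\CC$ \cite{COSW}, the V\'amos matroid \cite{WW}, and the families found in \cite{AB,KS}.

Every polymatroid supports a Lorentzian polynomial \cite{BH}, but for stable polynomials there are obstructions. Br\"and\'en \cite{B07} showed that the Fano matroid $F_7$ fails the WHPP, and Br\"and\'en and Gonz\'alez D'Le\'on extended this in two directions.

\begin{proposition}[\cite{BG}]\label{oldpg}
Finite projective geometries of rank at least three fail the WHPP.
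\end{proposition}

\begin{proposition}[\cite{BG}]\label{oldbin}
The binary matroids with the WHPP are the regular ones.
\end{proposition}

For a matroid $\MM$ and an integer $k\geq 1$, let $k\MM$ be the polymatroid whose rank function is $k$ times that of $\MM$. Its bases are the sums of $k$ incidence vectors of bases of $\MM$. Equivalently, they are the lattice points in the $k$th dilate of the base polytope. Passing from $\MM$ to $k\MM$ corresponds to raising a polynomial to a power, which is how polymatroids obstruct determinantal representations in \cite{B11}. It is therefore natural to ask which base polytopes are, up to dilation, Newton polytopes of stable polynomials.

The proofs of Propositions \ref{oldpg} and \ref{oldbin} use the Tutte group to leave a single candidate polynomial (see also \cite{BHKL}), whereas for $k\MM$ many coefficients remain free. To our knowledge it was not known whether some multiple of $F_7$ has the WHPP, nor whether there is a matroid with no such multiple. We answer both questions affirmatively.

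A matroid is \emph{elementary split} if it has no minor $U_{0,1}\oplus U_{1,2}\oplus U_{1,1}$ \cite{BKSYY}. This class contains the connected split matroids of Joswig and Schr\"oter \cite{JS}. It also contains the paving matroids, which conjecturally make up almost all matroids \cite{MNWW}. Write $P_\MM(\zz)=\sum_B\zz^B$, where the sum is over the bases of $\MM$.

\begin{theorem}\label{split}
Let $\MM$ be an elementary split matroid, and let $c_k(\alpha)$ be the coefficient of $\zz^\alpha$ in $P_\MM(\zz)^k$. If $k$ is sufficiently large, and $q>0$ is sufficiently small in terms of $k$, then
\[
\sum_\alpha q^{\sum_e\alpha_e^2}\,c_k(\alpha)\,\zz^\alpha
\]
is stable. In particular $k\MM$ has the WHPP for all large $k$.
\end{theorem}

The last assertion extends to all split matroids, since these are direct sums of connected split matroids. Together with a new obstruction, Theorem \ref{split} gives the analogues of Propositions \ref{oldpg} and \ref{oldbin} for multiples.

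\begin{theorem}\label{pg}
A finite projective geometry has a multiple with the WHPP if and only if its rank is at most three.
\end{theorem}

\begin{theorem}\label{binary}
A binary matroid has a multiple with the WHPP if and only if it has no $S_8$-minor.
\end{theorem}

To prove Theorem \ref{split} we first show that a Gaussian multiplier makes stability a local property of the coefficients. For positive sequences in one variable this idea goes back to Hutchinson \cite{Hutchinson}, and for ternary forms it underlies \cite{Speyer,B10}. We then show that the coefficients of $P_\MM^k$ look locally like those of a matching polynomial in the sense of Heilmann and Lieb \cite{HL}, and we absorb the error into determinantal polynomials supported on cycles. The obstruction is independent of this and is found in Section \ref{lines}.

\section{A local criterion for stability}

We use the following standard facts without further comment.

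\begin{proposition}[\cite{COSW,LS,Wagner}]\label{closure}
Unless the result is zero, stability and Hurwitz stability are preserved by products, positive scaling and identification of variables, substitution of a sum of variables for a variable, differentiation in a nonnegative direction, extraction of the coefficient of a power of a variable, passing to the multi-affine part, and limits of bounded degree. After clearing denominators, $z_e\mapsto-1/z_e$ preserves stability and $z_e\mapsto1/z_e$ preserves Hurwitz stability. The operator $1+\tau\partial_e\partial_f$, $\tau\geq0$, preserves Hurwitz stability. The nonzero coefficients of a homogeneous stable polynomial all have the same phase.
\end{proposition}

Let $k\geq4$. The \emph{windows} of a function $c:\{0,\dots,k\}^E\to\RR$ are the polynomials
\[
\sum_{\gamma\in\{0,\dots,4\}^E}c(a+\gamma)\prod_{e\in E}\binom4{\gamma_e}z_e^{\gamma_e},\qquad a\in\{0,\dots,k-4\}^E .
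\]

\begin{theorem}\label{local}
Suppose that the support of $c$ is the set of bases of $k\MM$, and that every window of $c$ is stable or zero. Then $\sum_\alpha q^{\sum_e\alpha_e^2}c(\alpha)\zz^\alpha$ is stable for all sufficiently small $q>0$.
\end{theorem}

We begin with one variable.

\begin{lemma}\label{univariate}
For each $k\geq4$ there is $q_0>0$ with the following property. Let $a_0,\dots,a_k\in\CC$ be such that $\{j:a_j\neq0\}$ is a nonempty interval, and such that $\sum_{l=0}^4\binom4la_{j+l}z^l$ is stable or zero for $0\leq j\leq k-4$. Then $p(z)=\sum_jq^{j^2}a_jz^j$ is stable for $0<q<q_0$.
\end{lemma}

\begin{proof}
By differentiation and inversion, $\sum_{l=0}^m\binom mla_{j+l}z^l$ is stable or zero whenever $m\leq4$ and $j+m\leq k$.

Assume first that the $a_j$ are real. Suppose that along a sequence $q\to0$ there are examples in which $p$ has a non-real zero. Put $b_j=q^{j^2}a_j$. After rescaling, the zero has modulus one and $\max|b_j|=1$. Pass to a subsequence with fixed support and put $\ell_j=\log|a_j|$. Since $1\pm z^m$ has non-real zeros for $m=3,4$, we have:
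\begin{itemize}
\item[($*$)] if $j$ and $j+m$ are in the support and $m\in\{3,4\}$, then some point $(i,\ell_i)$ with $j<i<j+m$ lies, up to $O(1)$, above the chord from $(j,\ell_j)$ to $(j+m,\ell_{j+m})$.
\end{itemize}
Call an interior index $j$ a \emph{dip} if $\ell_{j-1}+\ell_{j+1}-2\ell_j\to+\infty$. We may assume that this quantity is bounded above at the other interior indices. By ($*$), no two dips are adjacent. Define $\ell'$ by replacing $\ell_j$ at each dip with the mean of its neighbors. The second differences of $\ell'$ are bounded above. This needs an argument only at an index next to a dip, where we apply ($*$) to the nearest non-dips on either side.

Hence the second differences of $\ell'_j+j^2\log q$ tend to $-\infty$. We may assume that this sequence is maximal at a fixed index $j$. Since $\ell\leq\ell'$, with equality at one of any two adjacent indices, $b_i\to0$ for $|i-j|\geq2$. So a subsequence of the polynomials $p$ tends to a nonzero polynomial $z^{j-1}(b_-+b_0z+b_+z^2)$. The case $m=2$ gives $b_j^2\geq q^{-2}b_{j-1}b_{j+1}$, and thus $b_-b_+\leq0$. The nonzero zeros of the limit are therefore real and simple. This contradicts the existence of a conjugate pair of zeros of $p$ on the unit circle.

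Now let the $a_j$ be complex, and put $p^*(z)=\overline{p(\bar z)}$. By the Hermite--Biehler theorem, the real case applies to the numbers $\operatorname{Re}(e^{i\theta}a_j)$ for all but finitely many $\theta\in[0,2\pi)$. By continuity, $e^{i\theta}p+e^{-i\theta}p^*$ is real-rooted or zero for all $\theta$. If it is zero for some $\theta$, then $p$ is a multiple of a real-rooted polynomial. Otherwise $|p|\neq|p^*|$ in the upper half-plane. If $p$ had a zero there, then $|p|<|p^*|$ would hold throughout it, and $p$ would have no zero in the lower half-plane. The sum of the zeros of $p$ would then have positive imaginary part. But this sum is a positive multiple of $-a_{t-1}/a_t$, where $t=\deg p$, and $a_{t-1}+a_tz$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We treat the variables one at a time. For $D\subseteq E$, consider the polynomials obtained by taking a window in the variables outside $D$, and the full sum with the factors $q^{\alpha_e^2}$ in the variables of $D$. Suppose that these are all stable or zero, as they are for $D=\emptyset$, and let $e\notin D$.

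A polynomial belonging to $D\cup\{e\}$ has the form $\sum_jq^{j^2}f_jz_e^j$, where each $\sum_l\binom4lf_{j+l}z_e^l$ belongs to $D$. In particular each $f_j$ is stable or zero. The indices with $f_j\neq0$ form an interval, because the bases of a polymatroid that lie in a box satisfy the exchange axiom. Now fix the other variables in the upper half-plane and apply Lemma \ref{univariate}.
\end{proof}

\section{Stable perturbations along cycles}

Fix a set of $N$ \emph{legs}, each of which is either \emph{down} or \emph{up}, and a variable $v_\ell$ for each leg $\ell$. We compute in the algebra $\RR[v]/(v_\ell^2)$, whose elements we identify with multi-affine polynomials. A product of Hurwitz stable elements with positive constant terms is again Hurwitz stable. If $w=\sum_Cw_Cv^C$ and $w_\emptyset>0$, let $\kappa_C(w)$ be the coefficient of $v^C$ in $\log w$. For $C\neq\emptyset$ it is a fixed linear combination of the products $\prod_i(w_{C_i}/w_\emptyset)$ over the partitions $\{C_i\}$ of $C$.

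A set of legs is \emph{balanced} if it has equally many down and up legs. Give each pair consisting of a down leg $d$ and an up leg $u$ a weight $\eps(d,u)\geq0$, and weight sets of pairs multiplicatively. Let $\mu(C)$ be the largest weight of a perfect matching of $C$. Thus $\mu(\emptyset)=1$, and $\mu(C)=0$ if $C$ is not balanced. For balanced $C$ with $|C|\geq4$, let $\ham(C)$ be the \emph{square root} of the largest weight of a Hamiltonian cycle in the complete bipartite graph on $C$.

\begin{lemma}\label{robust}
Let $\theta>0$ and let $\varphi=\sum\varphi_Cv^C$, where the sum is over nonempty balanced sets. Suppose that $\varphi_{\{d,u\}}\geq\theta\eps(d,u)$ for all $d,u$, and that
\[
|\varphi_C|\leq(2^{-N}\theta)^{|C|/2}\ham(C)\qquad\text{for }|C|\geq4 .
\]
Then $e^\varphi$ is Hurwitz stable.
\end{lemma}

\begin{proof}
Let $T$ be a complex matrix with rows indexed by down legs and columns by up legs. Let $V$ and $V'$ be the diagonal matrices of the down and up variables. Then
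\[
\det(V)\det(V^{-1}+TV'T^*)=\sum_{A,A'}|\det T_{A,A'}|^2v^{A\cup A'}
\]
is Hurwitz stable. Given $C$ with $|C|\geq4$ and $\varphi_C\neq0$, take $T$ supported on an optimal Hamiltonian cycle of $C$, with $|T_{du}|^2=2^{-N}\theta\eps(d,u)$ on its edges. A proper induced subgraph of a cycle has at most one perfect matching. So the logarithm of this polynomial is
\[
\sum_{d,u}|T_{du}|^2v_dv_u+2\cos(\xi)\,(2^{-N}\theta)^{|C|/2}\ham(C)\,v^C,
\]
where the angle $\xi$ is determined by the phases of $T$ and can be prescribed. Choose it so that the last coefficient is $\varphi_C$. Subtracting these logarithms from $\varphi$, of which there are at most $2^N$, leaves a nonnegative combination of monomials $v_dv_u$. The exponential of this combination is a product of Hurwitz stable factors $1+\tau v_dv_u$.
\end{proof}

To make room for such perturbations we will split off an exponential factor from a Bessel function.

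\begin{lemma}\label{bessel}
For every sufficiently large integer $L$ there is an entire function
\[
F(z)=e^{\eta z}\prod_{l\geq1}(1+\tau_lz)=\sum_{t\geq0}\omega(t)\frac{z^t}{t!^2},\qquad\eta=e^{-7L},\quad\tau_l>0,
\]
such that $\omega(t)=1$ for $t\leq L$, and $\omega(t)/t!\leq L^{L-t}/L!$ for $t\geq L$.
\end{lemma}

\begin{proof}
We have $H(z)=\sum_tz^t/t!^2=\prod_{m\geq1}(1+4z/j_m^2)$, where the positive zeros $j_m$ of $J_0$ satisfy $(m-\frac14)\pi<j_m<(m-\frac18)\pi$ \cite[Ch.~XV]{Watson}. Let $A$ be the product of the first $L$ factors, and let $\tilde A$ be the Taylor polynomial of degree $L$ of $e^{-\eta z}A(z)$. At $z=-(l\pi/2)^2$, $0\leq l\leq L$, the sign of $A$ is $(-1)^l$, and
\[
|A(z)|\geq\prod_{m=1}^L\frac{\max(|m-l|,1)}{8m}\geq\frac{16^{-L}}L .
\]
At the same points $|\tilde A(z)-A(z)|\leq H(|z|)(e^{\eta|z|}-1)=O(L^2e^{(\pi-7)L})$. Since $\pi+\log16<7$, the polynomial $\tilde A$ has $L$ negative zeros when $L$ is large. Put $F=e^{\eta z}\tilde AH/A$. It agrees with $H$ modulo $z^{L+1}$. The last inequality follows because $\omega(t)/t!$ is log-concave, by Newton's inequalities.
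\end{proof}

\section{The coefficients of a large power}\label{power}

By Theorem \ref{local}, Theorem \ref{split} is a consequence of the following statement.

\begin{proposition}\label{windows}
If $\MM$ is elementary split and $k$ is large enough, then every window of $c_k$ is stable or zero.
\end{proposition}

The proof occupies this section and the next. The hypothesis on $\MM$ is only used in the next one.

Suppose that along a sequence $k\to\infty$ there is a nonzero window that is not stable, and let $\alpha$ be a basis of $k\MM$ in its box. We pass to subsequences freely, so that all combinatorial data are constant and each of the finitely many ratios we consider has a limit in $[0,\infty]$. The constants in $O$, $\lesssim$ and $\asymp$ do not depend on $k$.

Choose $p$ in the relative interior of the base polytope with $kp=\alpha+O(1)$. By a standard property of exponential families, there is $x\in\RR_{>0}^E$ such that a random basis, chosen with probability proportional to $x^B$, has mean $p$. Let $B_0$ be a basis that maximizes $x^B$. Let $\Gamma$ be the bipartite graph with an edge $bj$ whenever $b\in B_0$, $j\notin B_0$ and $B_0-b+j$ is a basis. The \emph{rate} of this edge is
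\[
\nu_{bj}=kx_j/x_b\leq k .
\]
An edge is \emph{heavy} if its rate tends to infinity; the other rates are bounded. The \emph{blocks} are the connected components of the graph on $E$ formed by the heavy edges. A block is \emph{big} if it is not a singleton. An edge is \emph{external} if it joins different blocks.

For $X\subseteq E$ put
\[
G_X(y)=\sum_{B:\ B\setminus X=B_0\setminus X}y^B/y^{B_0},\qquad G=G_E,\qquad\Pi=\prod_{\text{blocks }Z}G_Z .
\]
Then $1\leq G_X(x)\leq2^n$. For $A\subseteq B_0$ and $A'\subseteq E\setminus B_0$, a \emph{matching} of the monomial $y^{A'}/y^A$ is a perfect matching between $A$ and $A'$ in $\Gamma$. Every monomial of $G$ has a matching \cite{Brualdi}, and its value at $x$ is the product of $\nu_e/k$ over the edges of that matching.

\begin{lemma}\label{factor}
Let $X_1,\dots,X_m$ be a partition of $E$. If no matching of a monomial has an edge between different parts, then the monomial has the same coefficient in $G$ and in $\prod_iG_{X_i}$.
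\end{lemma}

\begin{proof}
If $y^{A'}/y^A$ has no matching, then both coefficients vanish. Otherwise let $(A_i,A_i')$ be the connected components of the union of its matchings. Each lies within one part. By the Dulmage--Mendelsohn decomposition \cite{LP}, they can be ordered so that $A_i'$ has no neighbor in $A_l$ for $l>i$. Then $A_1'\cup\dots\cup A_i'$ lies in the closure of $B_0\setminus\bigcup_{l>i}A_l$. It follows that $(B_0\setminus A)\cup A'$ is a basis if and only if every $(B_0\setminus A_i)\cup A_i'$ is a basis. The same criterion applies to the components within any one part.
\end{proof}

For distinct blocks $Z,Z'$, let $g_{ZZ'}$ be the part of $G_{Z\cup Z'}$ that has degree $-1$ in $Z$ and degree $1$ in $Z'$. By Lemma \ref{factor},
\begin{equation}\label{expand}
G=\Pi+\sum_{Z\neq Z'}\frac{g_{ZZ'}\,\Pi}{G_ZG_{Z'}}+R,
\end{equation}
where every monomial of $R$ has a matching with at least two external edges. Indeed, if all matchings of a monomial have at most one external edge, then its degrees in the blocks determine whether there is such an edge and which blocks it joins. Put
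\[
\eps_{ZZ'}=\frac{k\,g_{ZZ'}(x)}{G_Z(x)G_{Z'}(x)}\asymp\max\{\nu_{bj}:b\in Z,\ j\in Z',\ bj\in\Gamma\},
\]
where an empty maximum is zero. These numbers are bounded by a constant $K\geq1$.

We draw an \emph{arc} $Z\to Z'$ of weight $\eps_{ZZ'}$ if this number is positive. A singleton block has only outgoing or only incoming arcs. Let $\eps^*(Z,Z')$ be the largest weight of a directed path from $Z$ to $Z'$, with $\eps^*(Z,Z)=1$. Any walk of bounded length from $Z$ to $Z'$ has weight $O(\eps^*(Z,Z'))$.

Let $S_m$ be a random vector in $\ZZ^E$ with generating function $(\Pi(xy)/\Pi(x))^m$. Its sum over each block is zero. The monomials of $G-\Pi$ are $O(1/k)$ at $x$, so $\alpha=k\mathbf 1_{B_0}+\EE S_k+O(1)$. Choose $\beta_0=\EE S_k+O(1)$ in $\ZZ^E$ with zero block sums, and put
\[
\alpha_0=k\mathbf 1_{B_0}+\beta_0=\alpha+O(1),\qquad\sigma=\PP(S_k=\beta_0).
\]

\begin{lemma}\label{llt}
We have $\sigma\gtrsim k^{-n}$, and $\PP(S_{k-m}=\gamma)=O(\sigma)$ uniformly in $\gamma$ and in $m\leq k/2$. If $m$ is fixed, and $\gamma$ is fixed with zero block sums, then $\PP(S_{k-m}=\beta_0+\gamma)\sim\sigma$.
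\end{lemma}

\begin{proof}
In each block choose a spanning tree of $\Gamma$ of maximal total rate. Its edges are heavy, and the rate of any other edge in the block is at most each rate on the corresponding tree path. The numbers $t_{bj}=\xi_j-\xi_b\in[-\pi,\pi]$, for tree edges $bj$, are coordinates on the torus dual to the lattice of vectors with zero block sums.

The value $0$ of $S_1$ has probability $\asymp1$, and the value given by a single edge $e$ inside a block has probability $\asymp\nu_e/k$. Every value is given by a matching inside the blocks, and has probability at most $\nu_e/k$ for each edge $e$ of that matching. Let $\phi$ be the characteristic function of $S_1-\EE S_1$. With sums over tree edges and a constant $c>0$, we obtain
\[
|\phi(\xi)|^k\leq\exp\Big(-c\sum\nu_et_e^2\Big),\qquad k\Var\langle\xi,S_1\rangle\asymp\sum\nu_et_e^2 .
\]
Near the origin $\log\phi(\xi)=-\frac12\Var\langle\xi,S_1\rangle\,(1+O(\max|t_e|))$.

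Substitute $t_e=s_e/\sqrt{\nu_e}$ in the Fourier inversion formula. The first estimate gives the uniform bound $O(\prod\nu_e^{-1/2})$. For fixed $m$ and $\gamma$ we have $\beta_0+\gamma-\EE S_{k-m}=O(1)$, and $t_e\to0$ for fixed $s$. By dominated convergence, $\PP(S_{k-m}=\beta_0+\gamma)\prod\nu_e^{1/2}$ tends to a positive Gaussian integral that does not depend on $m$ or $\gamma$.
\end{proof}

Choose a constant $D\geq4$ such that the box of our window is within distance $D$ of $\alpha_0$ in each coordinate. Attach $D$ down legs and $D$ up legs to each element of a big block. To a singleton block attach $D$ down legs if it lies in $B_0$, and $D$ up legs otherwise. For a set $C$ of legs, let $\beta(C)\in\ZZ^E$ count its up legs minus its down legs at each element. Define $w=\sum_Cw_Cv^C$ by
\[
w_C=\sigma^{-1}\,[y^{\beta_0+\beta(C)}]\big(G(xy)/\Pi(x)\big)^k=\mathrm{const}\cdot x^{\beta(C)}c_k(\alpha_0+\beta(C)).
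\]
Our window is obtained from $w$ as follows: invert the down variables, extract coefficients in all but four variables at each element, and identify and rescale these four. So we reach a contradiction if we show that $w$ is Hurwitz stable for large $k$.

We apply the notation of the previous section with $\eps(d,u)=\eps^*(Z,Z')$, where $d$ lies in $Z$ and $u$ lies in $Z'$. A \emph{flow} is a multiset $f$ of arcs. We write $|f|$ for its size, $\eps^f$ for its weight and $f!$ for the product of the factorials of its multiplicities. It is a flow \emph{for} $C$ if at each block $Z$ the number of incoming arcs and down legs of $C$ equals the number of outgoing arcs and up legs of $C$. Call this number $t_Z$. Such a flow decomposes into directed cycles and directed paths that match the down legs with the up legs. Hence
\[
\eps^f\leq K^{|f|}\mu(C).
\]
Call a sum $\sum_fa_f\eps^f$ \emph{tame} if $\sum_f|a_f|K^{|f|}=O(1)$. A tame sum over flows for $C$ is $O(\mu(C))$, and products of tame sums are tame.

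For $\omega$ as in Lemma \ref{bessel}, define $w^\omega$ by
\[
w^\omega_C=\sum_{f\text{ for }C}\frac{\eps^f}{f!}\prod_Z\omega(t_Z).
\]
Let $w^1$ be given by the same formula with $\omega\equiv1$. The constant terms of $w^\omega$ and $w^1$ are at least $1$.

\begin{lemma}\label{poisson}
The coefficient $w_C$ is a tame sum over flows for $C$, and $w_C=w_C^1+o(\mu(C))$.
\end{lemma}

\begin{proof}
Write $G-\Pi=\sum_\gamma r_\gamma y^\gamma$. By the binomial theorem,
\begin{equation}\label{binom}
w_C=\sum_m\binom km\sum_{\gamma_1,\dots,\gamma_m}\frac{\PP\big(S_{k-m}=\beta_0+\beta(C)-\sum_i\gamma_i\big)}\sigma\prod_{i=1}^m\frac{r_{\gamma_i}x^{\gamma_i}}{\Pi(x)} .
\end{equation}
Each monomial $y^\gamma$ that occurs has a matching with $s\geq1$ external edges. These edges define a flow $f$ with $kx^\gamma\lesssim k^{1-s}\eps^f$. In a nonzero term of \eqref{binom} the flows of $\gamma_1,\dots,\gamma_m$ add up to a flow for $C$, of size at most $nm$.

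By Lemma \ref{llt}, the $m$th summand contributes $O(K_1^m/m!)$ to $\sum|a_f|K^{|f|}$ if $m\leq k/2$, and $O(k^nK_1^m/m!)$ otherwise, for some constant $K_1$. This proves tameness, and shows that it suffices to treat each fixed $m$. Terms that involve a monomial of $R$ in \eqref{expand} are $O(\mu(C)/k)$. By Lemma \ref{llt}, the remaining terms add up to $(1+o(1))\sum\eps^f/f!$, summed over the flows for $C$ of size $m$.
\end{proof}

\begin{lemma}\label{model}
For all large $L$ the following hold, with $K_2$ and the implied constants independent of $L$.
\begin{enumerate}
\item[(i)] The sum defining $w_C^\omega$ is tame, and $w_C^\omega=w_C^1+O(K_2^L\mu(C)/L!)$.
\item[(ii)] We have $w^\omega=Q\cdot\exp\big(\sum\eps^\sharp(d,u)v_dv_u\big)$, where $Q$ is Hurwitz stable and $\eps^\sharp(d,u)\geq\eta^n\eps(d,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $t_Z$ exceeds the number of arcs entering $Z$ by at most $N$, the multinomial theorem gives $\prod_Zt_Z!/f!=O((2n)^{|f|})$. Moreover $|f|\leq\sum_Zt_Z$, and at most $\prod_Z(t_Z+1)^n$ flows have given values $t_Z$. So these flows contribute
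\[
O\Big(\prod_ZK_2^{t_Z}\,\omega(t_Z)/t_Z!\Big)
\]
to $\sum|a_f|K^{|f|}$, for a suitable $K_2$. By Lemma \ref{bessel}, when $L\geq2K_2$ the sum over all $(t_Z)$ is bounded, and the part with some $t_Z>L$ is $O(K_2^L/L!)$. The same holds for $\omega\equiv1$. The other terms of $w_C^\omega$ and $w_C^1$ agree.

(ii) Write $\omega(t)=t!\cdot\big(t!\,[z^t]F\big)$. The first factor counts the ways to pair the $t$ entrances to a block (incoming arcs and down legs) with its $t$ exits. The second is the total weight of the ways to label the resulting $t$ visits by $*$, of weight $\eta$, or by integers $l\geq1$, of weight $\tau_l$, with no integer used twice. Thus $w^\omega$ enumerates systems of closed walks and walks from down legs to up legs, with all visits to blocks labeled, such that each pair $(Z,l)$ occurs at most once.

Walks labeled only by $*$ are unconstrained, so they factor out by the exponential formula. The sums over such walks converge once $\eta Kn<1$. The closed ones contribute a positive constant. The others contribute $\exp(\sum\eps^\sharp(d,u)v_dv_u)$, where $\eps^\sharp(d,u)$ is the total weight of such walks from $d$ to $u$. A path visits at most $n$ blocks, so $\eps^\sharp\geq\eta^n\eps$.

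Cut the remaining walks at the visits that have integer labels. Introduce a down variable $v_{Z,l}$ and an up variable $v'_{Z,l}$ for each pair $(Z,l)$. The pieces then form a matching between down and up variables, in which no two legs are matched with each other. Such matchings are enumerated by the multi-affine part of a product of factors $1+\tau vv'$, where $\tau\geq0$ is the total weight of the possible pieces from $v$ to $v'$. To reassemble the walks, apply all the operators $1+\tau_l\,\partial^2/\partial v_{Z,l}\partial v'_{Z,l}$ and set the new variables to zero. If only finitely many $l$ are allowed, the result is Hurwitz stable by Proposition \ref{closure}. Up to a positive constant, $Q$ is the monotone limit of these polynomials.
\end{proof}

Let $E=X\cup Y$ be a partition into unions of blocks. A flow \emph{crosses} if it has an arc between $X$ and $Y$. For $\chi=\chi(k)\geq0$, we say that $C$ is \emph{$\chi$-separated} if there is such a partition, with legs of $C$ on both sides, for which every crossing flow for $C$ satisfies $\eps^f=O(K^{|f|}\chi)$.

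\begin{lemma}\label{separated}
If $C$ is $\chi$-separated, then $\kappa_C(w)$ and $\kappa_C(w^\omega)$ are $O(\chi)$.
\end{lemma}

\begin{proof}
Define $w'$ like $w$, with $G_XG_Y$ in place of $G$. It is a product of a polynomial in the legs of $X$ and a polynomial in the legs of $Y$, so $\kappa_C(w')=0$. The proof of Lemma \ref{poisson} applies to $w'$ as well. In particular $w_\emptyset$ and $w'_\emptyset$ are at least $1-o(1)$.

By Lemma \ref{factor}, each monomial of $G-G_XG_Y$ has a matching with an edge between $X$ and $Y$. Use this matching in the expansion \eqref{binom}. It shows that $w_{C'}-w'_{C'}$ is a tame sum over crossing flows for $C'$, for every $C'\subseteq C$, including the empty set. Now compare $\kappa_C(w)$ with $\kappa_C(w')$ by changing one factor at a time in each product over a partition of $C$. The difference is a tame sum over crossing flows for $C$, and is therefore $O(\chi)$.

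For $w^\omega$ argue in the same way, with $w'$ the sum over the flows that do not cross.
\end{proof}

\section{Split matroids}

We keep the notation of Section \ref{power}, and now use that $\MM$ is elementary split. Let $b,b'\in B_0$ and $j,j'\notin B_0$. If exactly one of the four pairs in $\{b,b'\}\times\{j,j'\}$ were an edge of $\Gamma$, these four elements would carry a minor $U_{0,1}\oplus U_{1,2}\oplus U_{1,1}$. So this never happens. Hence the non-edges of $\Gamma$ form vertex-disjoint complete bipartite graphs.

\begin{lemma}\label{ranktwo}
Suppose that $Z_1$ is a big block, and put $\lambda_d=\eps^*(d,Z_1)$ and $\rho_u=\eps^*(Z_1,u)$, where a leg stands for its block. Then there is at most one other big block, and there are $\lambda'_d,\rho'_u\geq0$ such that
\[
\eps(d,u)\asymp\max(\lambda_d\rho_u,\ \lambda'_d\rho'_u).
\]
If there is a second big block $Z_2$, we may take $\lambda'_d=\eps^*(d,Z_2)$ and $\rho'_u=\eps^*(Z_2,u)$.
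\end{lemma}

\begin{proof}
Let $b_0j_0$ be a heavy edge in $Z_1$. Let $S\subseteq B_0$ be the set of non-neighbors of $j_0$, and let $T\subseteq E\setminus B_0$ be the set of non-neighbors of $b_0$. All elements of $S$ have the same neighbors, and so do all elements of $T$. Every pair in $S\times T$ is an edge. If $b\in B_0\setminus(S\cup Z_1)$ and $j\notin B_0\cup T\cup Z_1$, then the walk $b\to Z_1\to j$ has weight
\begin{equation}\label{through}
\gtrsim\nu_{bj_0}\nu_{b_0j}=(kx_j/x_b)\,\nu_{b_0j_0}.
\end{equation}

Suppose that $Z_1$ is the only big block. A path that avoids $Z_1$ is a single arc between singletons. For a leg $d$ at $b\notin Z_1$, put $\lambda'_d=k/x_b$ if $b$ is adjacent to all of $T$. For a leg $u$ at $j\notin Z_1$, put $\rho'_u=x_j$ if $j$ is adjacent to all of $S$. Let all other values be zero. If $b\in S$ or $j\in T$, then $\lambda'_d\rho'_u$ equals $\nu_{bj}$ when $bj$ is an edge and vanishes otherwise. In the remaining case, \eqref{through} shows that $\lambda_d\rho_u$ dominates both $\lambda'_d\rho'_u$ and a possible arc $b\to j$. This proves the formula.

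Suppose next that $b_1j_1$ is a heavy edge in another block $Z_2$. Closed walks of bounded length have bounded weight, so \eqref{through} forces $b_1\in S$ or $j_1\in T$. By symmetry assume $b_1\in S$. Let $bj$ be an edge with both ends outside $Z_1\cup Z_2$. We claim that there is a walk from $b$ to $j$, through $Z_1$ or $Z_2$, whose weight divided by $\nu_{bj}$ tends to infinity.

If $b\notin S$ and $j\notin T$, use \eqref{through}. Otherwise $b_1j$ is an edge. If $bj_1$ is also an edge, use $\nu_{bj_1}\nu_{b_1j}=\nu_{bj}\nu_{b_1j_1}$. If it is not, then $b\notin S$, so $j\in T$ and $j_1\notin T$. We then use
\[
\nu_{bj_0}\,\nu_{b_0j_1}\,\nu_{b_1j}=\nu_{bj}\,\nu_{b_0j_0}\,\nu_{b_1j_1}.
\]
This proves the claim. A heavy edge in a third block would now give a closed walk of unbounded weight, so there is no third big block. By the claim, every path that avoids $Z_1$ and $Z_2$ is dominated by one that does not, and the formula follows.
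\end{proof}

\begin{lemma}\label{dichotomy}
Let $|C|\geq4$ and $\mu(C)>0$. Then either $\mu(C)=O(\ham(C))$, or $C$ is $\chi$-separated for some $\chi$ that is zero or $o(\ham(C))$.
\end{lemma}

\begin{proof}
Suppose first that there is no big block. Let $|C|=2m$, and consider the graph of pairs of positive weight in $C$. A pair of legs at $b$ and $j$ has weight $\nu_{bj}$ if $bj\in\Gamma$, so all perfect matchings of this graph have weight $\mu(C)$. By a theorem of Moon and Moser \cite{MM}, the graph is Hamiltonian if the degrees of any two non-adjacent legs on opposite sides add up to more than $m$. In that case $\ham(C)=\mu(C)$.

Otherwise there is a complete bipartite graph $I\times J$ of non-edges, with $I\subseteq B_0$, such that $I$ and $J$ both carry legs of $C$ and together carry at least $m$. Every perfect matching then pairs the legs in $I$ with the up legs outside $J$, and the legs in $J$ with the down legs outside $I$. So $C$ is $0$-separated, with $X=I\cup(E\setminus(B_0\cup J))$.

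Now suppose that there is a big block, and use Lemma \ref{ranktwo}. Take a perfect matching of $C$ of weight $\mu(C)$. Let $C_1$ be the union of its pairs with $\eps(d,u)\asymp\lambda_d\rho_u$, and let $C_2=C\setminus C_1$. Then
\[
\mu(C)\asymp\prod_{C_1}\lambda_d\rho_u\prod_{C_2}\lambda'_d\rho'_u .
\]
The two products do not depend on how the legs of $C_1$ and of $C_2$ are paired. Hence they are $\asymp\mu(C_1)$ and $\asymp\mu(C_2)$, and \emph{every} perfect matching that respects the partition $C_1\cup C_2$ has weight $\asymp\mu(C)$. If $C_1$ or $C_2$ is empty, then $\ham(C)\gtrsim\mu(C)$.

Otherwise let $\chi$ be the largest weight of a perfect matching with an edge between $C_1$ and $C_2$, and color such a matching blue. Among the matchings that respect the partition, choose a red one whose union with the blue one has the fewest cycles. If two red edges in the same $C_i$ lay on different cycles, exchanging their ends would merge these cycles. So each $C_i$ lies on one cycle, and the blue edge between them shows that it is the same cycle. Therefore
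\[
\ham(C)\gtrsim\sqrt{\chi\,\mu(C)} .
\]
If $\chi\asymp\mu(C)$ we are done. So assume $\chi=o(\mu(C))$. Then $\chi$ is zero or $o(\ham(C))$, and it remains to show that $C$ is $\chi$-separated. We use the following observation.
\begin{itemize}
\item[($\dagger$)] Take a perfect matching that respects the partition. If one pair in $C_1$ is counted with weight $\lambda'_d\rho'_u$, or one pair in $C_2$ with weight $\lambda_d\rho_u$, then the total weight is $O(\chi)$.
\end{itemize}
Indeed, in the first case the pairs in $C_2$ have total weight $\lesssim\prod_{C_2}\lambda'_d\rho'_u$, so we may exchange ends with one of them without loss. The second case is symmetric.

By ($\dagger$), no leg of $C_1$ lies in $Z_2$ and no leg of $C_2$ lies in $Z_1$. No singleton carries legs of both, since interchanging two such legs would give $\chi=\mu(C)$. Let $X$ consist of $Z_1$ and the singletons carrying legs of $C_1$, and let $Y=E\setminus X$. Then $C_1$ lies in $X$ and $C_2$ lies in $Y$.

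Decompose a crossing flow $f$ for $C$ into paths and cycles. If a path joins $C_1$ and $C_2$, then $\eps^f\leq K^{|f|}\chi$. Assume that no path does. Interior vertices of paths are big blocks. So if a crossing arc lies on a path, then either this path has its ends in $C_1$ and passes through $Z_2$, or it has its ends in $C_2$ and passes through $Z_1$. In both cases ($\dagger$) gives $\eps^f=O(K^{|f|}\chi)$.

Finally, suppose that a crossing arc lies on a cycle, which must be $Z_1\to Z_2\to Z_1$. Take pairs $d_1u_1$ in $C_1$ and $d_2u_2$ in $C_2$ of the optimal matching, and replace them by the walks
\[
d_1\to Z_1\to Z_2\to u_2,\qquad d_2\to Z_2\to Z_1\to u_1 .
\]
This shows that $\eps_{Z_1Z_2}\eps_{Z_2Z_1}\mu(C)=O(\chi)$, and again $\eps^f=O(K^{|f|}\chi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{windows}]
For nonempty $C$ put $\Delta_C=\kappa_C(w)-\kappa_C(w^\omega)$. We have $\prod_i\mu(C_i)\leq\mu(C)$ for every partition of $C$. So Lemmas \ref{poisson} and \ref{model}(i) give
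\begin{equation}\label{delta}
|\Delta_C|\leq\big(K_3K_2^L/L!+o(1)\big)\mu(C),
\end{equation}
with $K_3$ independent of $L$. In particular $\Delta_C=0$ if $\mu(C)=0$. By Lemma \ref{model}(ii), $w$ is a positive multiple of $Qe^\varphi$, where
\[
\varphi=\sum_{d,u}\eps^\sharp(d,u)v_dv_u+\sum_{C\neq\emptyset}\Delta_Cv^C .
\]
We check the hypotheses of Lemma \ref{robust} with $\theta=\eta^n/2=e^{-7nL}/2$. As $L$ grows, $K_2^L/L!$ decays faster than any power of $\theta$. Fix $L$ large, and then let $k\to\infty$. By \eqref{delta} the hypotheses hold for pairs, and for all $C$ with $\mu(C)=O(\ham(C))$. For the remaining $C$, Lemmas \ref{dichotomy} and \ref{separated} show that $\Delta_C$ is zero or $o(\ham(C))$. Thus $e^\varphi$ is Hurwitz stable for large $k$, and so is $w$. This is the desired contradiction.
\end{proof}

Theorem \ref{split} now follows from Theorem \ref{local}.

\begin{corollary}\label{small}
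If $\MM$ has rank or corank at most three, then $k\MM$ has the WHPP for all large $k$. This applies to every matroid on at most seven elements.
\end{corollary}

\begin{proof}
Simple matroids of rank at most three are paving. Loops play no role, and parallel elements are added by substituting a sum of variables for a variable. Duals are obtained from $f\mapsto\prod_ez_e^k\cdot f(1/\zz)$.
\end{proof}

\section{Three concurrent lines}\label{lines}

The obstruction rests on two elementary facts.

\begin{lemma}\label{facts}
Let $f$ be a stable polynomial with real coefficients.
\begin{enumerate}
\item[(i)] If the variables are partitioned into groups and $f$ is homogeneous in each group separately, then $f$ is a product of stable polynomials, one in each group.
\item[(ii)] If $f_j$ and $f_{j+1}$ are nonzero coefficients of consecutive powers of a variable $z$ in $f$, then their multiplicities at any real point differ by at most one.
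\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $f$ as a polynomial in one group, with the other variables in the upper half-plane. Its nonzero coefficients have the same phase. So their ratios are real-valued holomorphic functions of the other variables, and hence constant.

(ii) The ratio $(j+1)f_{j+1}/f_j$ is the logarithmic derivative of $\partial_z^jf$ at $z=0$. It therefore has nonpositive imaginary part when the other variables lie in the upper half-plane. Restrict it to a real line through the given point, in a generic positive direction. We get a real rational function that maps the upper half-plane into the closed lower half-plane. The real zeros and poles of such a function are simple.
\end{proof}

\begin{theorem}\label{pairs}
Let $\MM$ be a simple matroid of rank four on the disjoint union $\{a,b\}\cup L_1\cup L_2\cup L_3$. Suppose that each $L_s\cup\{a\}$ has rank two and at least three elements, and that $\MM\backslash b$ has rank four. If some $k\MM$ has the WHPP, then there is a function $\psi:L_1\times L_2\times L_3\to\RR_{\geq0}$ such that
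\begin{enumerate}
\item[(i)] $\psi(t)=0$ if and only if $\{t_1,t_2,t_3,b\}$ is dependent;
\item[(ii)] $\psi$ is a sum of functions that each depend on at most two coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f=\sum_{i,j}f_{ij}z_b^iz_a^{k-j}$ be a stable polynomial with positive coefficients whose support is the set of bases of $k\MM$. The bases of $\MM$ that contain $a$ and avoid $b$ are the sets $\{a,t_1,t_2,t_3\}$ with $t_s\in L_s$. So $f_{00}$ is homogeneous of degree $k$ in each $L_s$, and $f_{00}=p_1p_2p_3$ by Lemma \ref{facts}(i). Let $g$ be the part of $f_{11}$ that has degree $k$ in each $L_s$. Define $\psi(t)$ to be the coefficient of $z_{t_1}^kz_{t_2}^kz_{t_3}^k$ in $g$, divided by its coefficient in $f_{00}$. Then (i) holds.

For (ii) it suffices to show that the alternating sum of $\psi$ over every $2\times2\times2$ box vanishes. Choose two variables $y_s,y_s'$ in each $L_s$, and set the other variables of $L_s$ to zero. Then $f_{01}$ remains nonzero, since two points of $L_1$ together with one point from each of $L_2$ and $L_3$ form a basis. The polynomial $p_s(y_s,1)$ has degree $k$, and its zeros are real and nonzero.

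Let $r_s$ be a zero of $p_s(y_s,1)$ of multiplicity $m_s$, and put $m=m_1+m_2+m_3$. At every point with $(y_s,y_s')=(\lambda_sr_s,\lambda_s)$, $\lambda_s>0$, the polynomial $f_{00}$ has multiplicity $m$. Apply Lemma \ref{facts}(ii) first to $f_{00},f_{01}$ and then to $f_{01},f_{11}$. It shows that $f_{11}$ vanishes to order at least $m-2$ at these points. As this holds for all $\lambda_s>0$, it also holds for each multihomogeneous part of $f_{11}$, and in particular for $g$.

Set $y_s'=1$ and expand $g/(p_1p_2p_3)$ in partial fractions in each variable. The result is a linear combination of products of three factors, where the $s$th factor is $1$ or a negative power of $y_s-r$ for a zero $r$ of $p_s$. The coefficient of $\prod_s(y_s-r_s)^{-i_s}$, with all $i_s\geq1$, is a Laurent coefficient at $(r_1,r_2,r_3)$ of total degree at most $-3$. By the previous paragraph it vanishes. Hence $g/(p_1p_2p_3)$ is a sum of functions of at most two variables. Its values on $\{0,\infty\}^3$ are the values of $\psi$ on our box.
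\end{proof}

Let $\FF$ be a finite field, and let $\delta_0,\dots,\delta_3$ be the standard basis of $\FF^4$. Let $\Theta(\FF)$ be the matroid on the vectors
\[
a=\delta_0,\qquad b=\delta_1+\delta_2+\delta_3,\qquad L_s=\{\delta_s+\xi\delta_0:\xi\in\FF\}\quad(s=1,2,3).
\]
For the field with two elements this matroid is $S_8$.

\begin{corollary}\label{theta}
If $\MM$ has a minor $\Theta(\FF)$, then no multiple of $\MM$ has the WHPP.
\end{corollary}

\begin{proof}
Extracting the lowest or highest coefficient in a variable shows that the WHPP passes from $k\MM$ to the $k$th multiples of the minors of $\MM$. So let $\MM=\Theta(\FF)$, and suppose that $\psi$ is as in Theorem \ref{pairs}. Its zero set is $\{\xi\in\FF^3:\xi_1+\xi_2+\xi_3=0\}$. On this set any two coordinates are independent and uniformly distributed. By (ii), the mean of $\psi$ over $\FF^3$ equals its mean over the zero set. As $\psi\geq0$, it vanishes identically, which contradicts (i).
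\end{proof}

\begin{proof}[Proof of Theorem \ref{pg}]
For rank at most three use Corollary \ref{small}. A finite projective geometry of rank at least four is defined over a finite field $\FF$, and so has $\Theta(\FF)$ as a restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
One direction is Corollary \ref{theta}. For the other, we first list the $3$-connected binary matroids with no $S_8$-minor.

A non-regular binary matroid has an $F_7$- or $F_7^*$-minor. The matroid $F_7$ has no simple binary extension of the same rank. The $3$-connected binary single-element extensions of $F_7^*$ are the self-dual matroids $AG(3,2)$ and $S_8$ \cite{Oxley}. Adding a point of $PG(3,2)$ to $AG(3,2)$ creates four concurrent three-point lines, and hence a restriction $S_8$. By the Splitter Theorem \cite{Oxley}, our list therefore consists of regular matroids together with $F_7$, $F_7^*$ and $AG(3,2)$.

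The last three matroids are paving. By Theorem \ref{split} and Proposition \ref{oldbin}, there is $k_0$ such that the $k$th multiple of every matroid on the list has the WHPP for all $k\geq k_0$.

Every matroid is built from its $3$-connected minors by direct sums and $2$-sums \cite{Oxley}. Direct sums correspond to products. For a $2$-sum, let $f=\sum_jf_jz^j$ and $g=\sum_jg_ju^j$ be stable polynomials with positive coefficients for $k\MM_1$ and $k\MM_2$, where $z$ and $u$ belong to the basepoint. Then
\[
\frac1{k!}(\partial_z+\partial_u)^k(fg)\Big|_{z=u=0}=\sum_jf_jg_{k-j}
\]
is stable, and its support is the set of bases of $k(\MM_1\oplus_2\MM_2)$.
\end{proof}

By Corollary \ref{small}, $S_8$ has the fewest elements and the smallest rank possible for a matroid none of whose multiples has the WHPP.

\section{Further directions}

Theorem \ref{split} also produces new matroids with the WHPP.

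\begin{example}
Let $\MM$ be a finite projective plane, Desarguesian or not, and let $f$ be the polynomial of Theorem \ref{split}. Replace each variable by a sum of $k$ new variables and take the multi-affine part. The support of the result is a matroid with the WHPP. In it the points, the lines and the whole of $\MM$ are represented by sets of rank $k$, $2k$ and $3k$. By Proposition \ref{oldpg}, this matroid does not have $\MM$ as a minor. By Theorem \ref{pg}, no such matroid exists for a finite projective space of higher dimension.
\end{example}

Our proof gives no explicit bound on $k$, and we do not know the least $k$ for which $kF_7$ has the WHPP. We have also not characterized all matroids that have a multiple with the WHPP. Since the results of Section \ref{power} hold for every matroid, a first step would be to find a replacement for Lemma \ref{dichotomy} beyond the split case.

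The integers $k$ for which $k\MM$ has the WHPP are closed under addition. The proofs above confirm the following conjecture for split matroids, binary matroids and finite projective geometries.

\begin{conjecture}
If some multiple of a matroid has the WHPP, then all sufficiently large multiples do.
\end{conjecture}

\end{document}
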